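\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Lie}{\mathsf{Lie}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\scrY}{\mathscr{Y}}
\newcommand{\sfC}{\mathsf{C}}

\begin{document}

\title[The categorical PBW theorem without coequalizers]{The categorical Poincar\'e--Birkhoff--Witt theorem without coequalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{18C15 (Primary), 16S30, 17B35, 18C20 (Secondary)}

\keywords{monad, right module, free algebra, universal enveloping algebra, Poincar\'e--Birkhoff--Witt theorem}

\begin{abstract}
Dotsenko and Tamaroff proved that a morphism of monads $\scrM\to\scrN$ has the Poincar\'e--Birkhoff--Witt property exactly when $\scrN$ is a free right $\scrM$-module. We give a short proof from the definitions. It transports structure along an isomorphism given on free algebras, and then extends the result to all algebras by a lemma of Yoneda type. No colimits are used, and the enveloping algebra enters only through its universal property.
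\end{abstract}

\maketitle

\section{Introduction}

Over a field of characteristic zero, symmetrisation identifies the symmetric algebra of a Lie algebra $L$ with the underlying vector space of its universal enveloping algebra. Two features of this form of the Poincar\'e--Birkhoff--Witt (PBW) theorem make sense in great generality: the symmetric algebra is built without using the bracket of $L$, and the identification commutes with all Lie algebra morphisms.

Motivated by work of Mikhalev and Shestakov \cite{MS} on varieties of algebras, Dotsenko and Tamaroff \cite{DT} turned these two features into a definition. A morphism of monads $\phi\colon\scrM\to\scrN$ on a category $\sfC$ has the PBW property if, for some endofunctor $\scrX$ of $\sfC$, the enveloping $\scrN$-algebra of an $\scrM$-algebra $A$ has underlying object $\scrX(A)$, up to an isomorphism natural in~$A$. Their main result \cite[Th.~3.1]{DT} says that this happens exactly when $\scrN$ is a free right $\scrM$-module, with the same $\scrX$ as generators. The purpose of this note is to give a simpler proof of that result (Theorem~\ref{th:main}).

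The proof in \cite{DT} goes through coequalizers. A theorem of Linton \cite{Lin} presents the enveloping algebra as a coequalizer of $\scrN$-algebras. In one direction, this presentation serves to compare two module structures. In the other, the presenting pair is completed to a split fork in $\sfC$. One then needs to know that the coequalizer in $\sfC$ is also the coequalizer of $\scrN$-algebras; this step, implicit in \cite{DT}, is a part of Beck's monadicity theorem \cite[Sec.~VI.7]{Mac}. Balodi, Banerjee and Naolekar \cite{BBN} follow the same route in their generalisation to monads on two categories related by an adjunction. The derived version for operads, due to Khoroshkin and Tamaroff \cite{KT}, works with relative composite products, which are the same coequalizers.

Our proof needs neither the presentation, nor the fork, nor Beck's theorem. It rests on one observation (Lemma~\ref{lem:ext}): if a functor on $\scrM$-algebras depends only on the underlying object, then natural transformations out of it can be both \emph{defined} and \emph{compared} on free algebras. Freeness of the module $\scrN$ says that $\scrX(A)$ is the enveloping algebra of $A$ when $A$ is free. The observation extends the structure maps of that enveloping algebra to all~$A$, together with the identities they satisfy, so none of these identities has to be checked by calculation. The universal property then finishes the argument. The standing hypothesis of \cite{DT} on reflexive coequalizers plays no role: we ask only that enveloping algebras exist, so that the statement makes sense.

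The ingredients have a long history. Lemma~\ref{lem:ext} is a case of the mate correspondence \cite{KS}, rewritten in terms of right modules. The fact that the enveloping algebra of a free algebra is free is standard, and is also the starting point in \cite{DT}. The algebra structure we put on $\scrX(A)$ is the one Beck's theorem would produce. It is an instance of the liftings of functors to categories of algebras considered in \cite{Joh,Str}; see \cite{BVV} for the relation between bimodules and functors on algebras. Finally, building a product directly on the expected answer is the strategy of Bernstein's proof of the classical PBW theorem \cite{DM}. Our contribution is only the way these ideas are combined, and everything the proof uses is proved below.

\section{Recollections: monads, modules, free algebras}

We fix a category $\sfC$. Composition of functors is written as juxtaposition, and composition of morphisms and of natural transformations as~$\circ$. General references are \cite[Ch.~VI]{Mac} for monads and \cite{PWG} for their modules.

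\subsection{Monads and algebras}
Let $\scrM$ be a monad on $\sfC$ with product $\mu$ and unit~$\eta$. An \emph{$\scrM$-algebra} is an object $A$ with a map $\gamma_A\colon\scrM(A)\to A$ such that $\gamma_A\circ\eta_A=1$ and $\gamma_A\circ\mu_A=\gamma_A\circ\scrM(\gamma_A)$. Algebras form a category $\sfC^\scrM$, with forgetful functor $U\colon\sfC^\scrM\to\sfC$; we omit $U$ when it is applied to an object or a morphism.

The \emph{free algebra} on an object $c$ is $F(c)=(\scrM(c),\mu_c)$. Restriction to generators, $h\mapsto h\circ\eta_c$, is a bijection from algebra morphisms $F(c)\to A$ to maps $c\to A$. The structure map is an algebra morphism $\gamma_A\colon F(A)\to A$, natural in $A$, and $\gamma_{F(c)}=\mu_c$.

\subsection{Modules}
A \emph{right $\scrM$-module} is an endofunctor $\scrR$ of $\sfC$ with an associative and unital action $\scrR\scrM\to\scrR$. Module morphisms are natural transformations commuting with the actions. The \emph{free module} on an endofunctor $\scrY$ is $\scrY\scrM$, with the action $\scrY\mu$. Composing with an endofunctor on the left takes modules to modules and module morphisms to module morphisms.

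\subsection{Restriction to free algebras}
For any functor $G\colon\sfC^\scrM\to\sfC$, the endofunctor $GF$ is a right module with the action
\[
G(\mu_c)\colon GF(\scrM(c))\to GF(c);
\]
its axioms are obtained by applying $G$ to the monad axioms. A natural transformation $\alpha\colon G\to G'$ restricts to a module morphism $\alpha F\colon GF\to G'F$, by naturality with respect to the algebra morphisms~$\mu_c$. For $G=\scrY U$, the module $GF$ is the free module $\scrY\scrM$.

\begin{lemma}\label{lem:ext}
Let $\scrY$ be an endofunctor of $\sfC$, and let $G\colon\sfC^\scrM\to\sfC$ be a functor. Every module morphism $\beta\colon\scrY\scrM\to GF$ is the restriction of exactly one natural transformation $\alpha\colon\scrY U\to G$.
\end{lemma}

\begin{proof}
Since $\gamma_A\circ\eta_A=1$, naturality with respect to $\gamma_A\colon F(A)\to A$ forces
\begin{equation}\label{eq:ext}
\alpha_A=G(\gamma_A)\circ\beta_A\circ\scrY(\eta_A).
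\end{equation}
Each of the three factors is natural in $A$, so this formula defines a natural transformation. As $\beta$ is a module morphism,
\[
\alpha_{F(c)}=G(\mu_c)\circ\beta_{\scrM(c)}\circ\scrY(\eta_{\scrM(c)})
=\beta_c\circ\scrY(\mu_c\circ\eta_{\scrM(c)})=\beta_c. \qedhere
\]
\end{proof}

\section{Categorical PBW theorem}

\subsection{The direct image of a free algebra}
Let $(\scrN,\mu',\eta')$ be a second monad on $\sfC$, and let $\phi\colon\scrM\to\scrN$ be a morphism of monads, that is, a natural transformation with
\[
\phi_c\circ\eta_c=\eta'_c,\qquad
\phi_c\circ\mu_c=\mu'_c\circ\phi_{\scrN(c)}\circ\scrM(\phi_c).
\]
It makes $\scrN$ a right $\scrM$-module, with the action $\mu'\circ\scrN\phi$. It also turns each $\scrN$-algebra $(B,\gamma_B)$ into an $\scrM$-algebra $\phi^*B=(B,\gamma_B\circ\phi_B)$.

We assume that $\phi^*$ has a left adjoint $\phi_!$, the \emph{direct image} or \emph{enveloping algebra} functor. This covers the setting of \cite{DT}, where the adjoint exists because $\sfC^\scrN$ has reflexive coequalizers \cite[Prop.~1]{Lin}. Let $E\colon\sfC^\scrM\to\sfC$ send $A$ to the underlying object of $\phi_!(A)$, and let
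\[
p\colon\scrN E\to E,\qquad i\colon U\to E
\]
be given by the structure map of $\phi_!(A)$ and by the unit of the adjunction. Thus $i_A$ is an $\scrM$-algebra morphism, and every $\scrM$-algebra morphism $A\to\phi^*B$ equals $g\circ i_A$ for a unique $\scrN$-algebra morphism $g\colon\phi_!(A)\to B$.

\begin{lemma}\label{lem:free}
The right $\scrM$-modules $\scrN$ and $EF$ are isomorphic.
\end{lemma}

\begin{proof}
The two conditions on $\phi$ say that $\phi_c\colon F(c)\to\phi^*\scrN(c)$ preserves generators and is an $\scrM$-algebra morphism. Algebra morphisms $\scrN(c)\to B$ and $F(c)\to\phi^*B$ both correspond to maps $c\to B$ by restriction to generators, so $\phi_c$ has the universal property of $i_{F(c)}$. This gives $\scrN$-algebra isomorphisms $\kappa_c\colon\scrN(c)\to\phi_!F(c)$ with $\kappa_c\circ\phi_c=i_{F(c)}$.

Let $h\colon F(c)\to F(d)$ be an algebra morphism. By naturality of $i$, the $\scrN$-algebra morphism $\kappa_d^{-1}\circ E(h)\circ\kappa_c$ restricts to $\phi_d\circ h\circ\eta_c$ on generators. For $h=F(f)$, this restriction is $\eta'_d\circ f$, so the morphism is $\scrN(f)$; hence $\kappa$ is natural. For $c=\scrM(d)$ and $h=\mu_d$, the restriction is $\phi_d$, so the morphism is $\mu'_d\circ\scrN(\phi_d)$; hence $\kappa$ commutes with the actions.
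\end{proof}

\subsection{The main result}
Following \cite{DT}, we say that $(\scrM,\scrN,\phi)$ has the \emph{PBW property} if there is a natural isomorphism $\scrX U\cong E$ for some endofunctor $\scrX$ of $\sfC$.

\begin{theorem}[Dotsenko--Tamaroff]\label{th:main}
For every endofunctor $\scrX$ of $\sfC$, the functors $\scrX U$ and $E$ are isomorphic if and only if the right $\scrM$-modules $\scrX\scrM$ and $\scrN$ are isomorphic. In particular, the PBW property for $(\scrM,\scrN,\phi)$ is equivalent to freeness of $\scrN$ as a right $\scrM$-module.
\end{theorem}

\begin{proof}
An isomorphism $\scrX U\cong E$ restricts to a module isomorphism $\scrX\scrM\cong EF$, and $EF\cong\scrN$ by Lemma~\ref{lem:free}.

\smallskip

Conversely, suppose that $\scrX\scrM\cong\scrN$, so that there is a module isomorphism $\sigma\colon\scrX\scrM\to EF$. We transport $p$ and $i$ along $\sigma$, and extend. That is, by Lemma~\ref{lem:ext}, the module morphisms
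\[
\sigma,\qquad \sigma^{-1}\circ pF\circ\scrN\sigma,\qquad \sigma^{-1}\circ iF
\]
are the restrictions of natural transformations
\[
\theta\colon\scrX U\to E,\qquad q\colon\scrN\scrX U\to\scrX U,\qquad j\colon U\to\scrX U.
\]
We claim that for every $\scrM$-algebra $A$:
\begin{enumerate}
\item[(a)] $(\scrX(A),q_A)$ is an $\scrN$-algebra;
\item[(b)] $j_A\colon A\to\phi^*\scrX(A)$ is an $\scrM$-algebra morphism;
\item[(c)] $\theta_A\colon\scrX(A)\to\phi_!(A)$ is an $\scrN$-algebra morphism, and $\theta_A\circ j_A=i_A$.
\end{enumerate}
For $A=F(c)$ this holds by construction, since $q_A$ and $j_A$ are just $p_A$ and $i_A$ transported along the isomorphism $\theta_A=\sigma_c$. Written out, the claim consists of the equations
\begin{gather*}
q_A\circ\eta'_{\scrX(A)}=1,\qquad q_A\circ\mu'_{\scrX(A)}=q_A\circ\scrN(q_A),\tag{a}\\
j_A\circ\gamma_A=q_A\circ\phi_{\scrX(A)}\circ\scrM(j_A),\tag{b}\\
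\theta_A\circ q_A=p_A\circ\scrN(\theta_A),\qquad \theta_A\circ j_A=i_A.\tag{c}
\end{gather*}
Each compares two natural transformations out of a functor $\scrY U$, where $\scrY$ is $\scrX$, $\scrN\scrN\scrX$, $\scrM$, $\scrN\scrX$ and the identity, respectively. By the uniqueness in Lemma~\ref{lem:ext}, they hold for all $A$.

By (a), (b) and the universal property, there is a unique $\scrN$-algebra morphism $\psi_A\colon\phi_!(A)\to\scrX(A)$ with $\psi_A\circ i_A=j_A$. It is natural in $A$: naturality of $q$ makes $A\mapsto(\scrX(A),q_A)$ a functor to $\sfC^\scrN$, and $\psi$ is the adjoint transpose of the natural transformation~$j$. By (c), $\theta_A\circ\psi_A$ is an endomorphism of the algebra $\phi_!(A)$ whose composite with $i_A$ is $i_A$, so $\theta\circ\psi=1$. In particular $\psi F=\sigma^{-1}$. Hence $\psi\circ\theta\colon\scrX U\to\scrX U$ is the identity on free algebras, and Lemma~\ref{lem:ext} gives $\psi\circ\theta=1$.
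\end{proof}

It is noted in \cite{DT} that the PBW property can be tested on free algebras. The proof above gives this for a prescribed comparison map.

\begin{corollary}\label{cor:free}
A natural transformation $\theta\colon\scrX U\to E$ that is invertible on free algebras is invertible on all algebras.
\end{corollary}

\begin{proof}
It is the unique extension of the module isomorphism $\sigma=\theta F$, and we have just shown that this extension is invertible.
\end{proof}

Unlike Lemma~\ref{lem:ext}, the corollary fails for an arbitrary functor in place of~$E$, so the appeal to the universal property cannot be dropped. For example, let $\scrM$ be the free abelian group monad on sets. The inclusion of $\{0\}$ into the torsion subgroup of $A$ is a natural transformation out of a constant functor, and it is invertible for free $A$ but not for $A=\mathbb{Z}/2$.

\section{Case of Lie algebras}

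We close by describing the maps of the proof in the classical situation. Let $\sfC$ be the category of vector spaces over a field of characteristic zero, and let $\phi$ be the commutator morphism from the free Lie algebra monad $\Lie$ to the tensor algebra monad $T$. Take for $\scrX$ the symmetric algebra functor $S$. Symmetrisation is a natural transformation $\theta_L\colon S(L)\to E(L)$. On free Lie algebras, after the identification of Lemma~\ref{lem:free}, it becomes
\[
\sigma_V\colon S(\Lie(V))\to T(V),\qquad
\ell_1\cdots\ell_n\mapsto\frac1{n!}\sum_{\tau\in S_n}\phi_V(\ell_{\tau(1)})\cdots\phi_V(\ell_{\tau(n)}).
\]
Corollary~\ref{cor:free} therefore recovers the known reduction of the classical PBW theorem to the bijectivity of the maps $\sigma_V$.

Given that bijectivity, formula \eqref{eq:ext} for $q$ describes the resulting associative product $*$ on $S(L)$. One symmetrises the factors, multiplies them in $T(L)$, applies $\sigma_L^{-1}$ to write the result through products of Lie polynomials, and evaluates those Lie polynomials in $L$. For $x,y\in L$ this gives the familiar formula $x*y=xy+\frac12[x,y]$. Associativity of $*$ is part (a) of the claim in the proof of Theorem~\ref{th:main}: it holds for every Lie algebra because it holds for the free ones.

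\begin{thebibliography}{99}

\bibitem{BBN}
M.~Balodi, A.~Banerjee and A.~Naolekar, \emph{Adjunctions between Eilenberg--Moore categories and a PBW-type theorem}, arXiv:2203.05751.

\bibitem{BVV}
T.~Brzezi\'nski, A.~Vazquez Marquez and J.~Vercruysse, \emph{The Eilenberg--Moore category and a Beck-type theorem for a Morita context}, arXiv:0811.4304.

\bibitem{DM}
P.~Deligne and J.~W.~Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, in: Quantum fields and strings: a course for mathematicians, Vol.~1, Amer. Math. Soc., 1999, 41--97.

\bibitem{DT}
V.~Dotsenko and P.~Tamaroff, \emph{Endofunctors and Poincar\'e--Birkhoff--Witt theorems}, Int. Math. Res. Not. IMRN (2021); arXiv:1804.06485.

\bibitem{Joh}
P.~T.~Johnstone, \emph{Adjoint lifting theorems for categories of algebras}, Bull. London Math. Soc. \textbf{7} (1975), 294--297.

\bibitem{KS}
G.~M.~Kelly and R.~Street, \emph{Review of the elements of $2$-categories}, in: Category Seminar, Lecture Notes in Math. \textbf{420}, Springer, 1974, 75--103.

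\bibitem{KT}
A.~Khoroshkin and P.~Tamaroff, \emph{Derived Poincar\'e--Birkhoff--Witt theorems} (with an appendix by V.~Dotsenko), Lett. Math. Phys. \textbf{113} (2023), article~15.

\bibitem{Lin}
F.~E.~J.~Linton, \emph{Coequalizers in categories of algebras}, in: Seminar on Triples and Categorical Homology Theory, Lecture Notes in Math. \textbf{80}, Springer, 1969, 75--90.

\bibitem{Mac}
S.~Mac Lane, \emph{Categories for the working mathematician}, Graduate Texts in Mathematics \textbf{5}, Springer, 1971.

\bibitem{MS}
A.~A.~Mikhalev and I.~P.~Shestakov, \emph{PBW-pairs of varieties of linear algebras}, Comm. Algebra \textbf{42} (2014), 667--687.

\bibitem{PWG}
M.~Pir\'og, N.~Wu and J.~Gibbons, \emph{Modules over monads and their algebras}, in: CALCO 2015, LIPIcs \textbf{35}, 2015, 290--303.

\bibitem{Str}
R.~Street, \emph{The formal theory of monads}, J. Pure Appl. Algebra \textbf{2} (1972), 149--168.

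\end{thebibliography}

\end{document}
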